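\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\F}{{\mathcal F}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Hom}{Hom}

\title[Sparse Tables with Independent Subcollections]
{Sparse Tables with Completely Independent Subcollections:
Rao's Bound Is Sharp for Signed Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how few nonzero entries a real table on $n$ variables can have if
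every $k$ of the variables are completely independent.  For uniform margins
on $q$ symbols these tables are the signed orthogonal arrays, and the
classical lower bounds are $q^k$ and Rao's bound.  We prove that for all $n$
and $q$ the larger of the two is attained up to a factor depending only on
$k$.  For even $k$ and any fixed $q$, Rao's bound is attained up to a factor
$1+O(n^{-1/2})$.

If the variables have $m$ different generic distributions, we show that the
minimum has order $m^k+m^{k-2s}n^s$, where $s=\lfloor k/2\rfloor$.  This
interpolates between Rao's bound and that of Karloff and Mansour.  We also
determine, with the same precision as for signed arrays, the smallest sample
for which the log-linear model with all $k$-way interactions has a maximum
likelihood estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform Version of the Main Result}
Let $A$ be a real $q\times\dots\times q$ table with $n$ indices.  We say that
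$A$ has \emph{strength} $k$ if its margin on every set of at most $k$ indices
is the uniform probability distribution.  If $A$ is nonnegative, it is then
the joint distribution of $n$ uniform random variables, any $k$ of which are
completely independent.  In this paper entries of both signs are allowed.

Let $N(n,q,k)$ be the least number of nonzero entries in a table of strength
$k$.  This number is at least $q^k$.  It is also at least Rao's bound
\cite{Rao}, which is
$$R(n,q,2s)=\sum_{i=0}^s\binom ni(q-1)^i,\qquad
R(n,q,2s+1)=q\,R(n-1,q,2s).$$
For fixed $q$ and $k$, Rao's bound has order $n^{\lfloor k/2\rfloor}$, whereas
the number of independent linear conditions on $A$ has order $n^k$.  We show
that the lower bounds give the right answer.

\begin{thm}\label{introthm}
Let $q\ge2$ and $2\le k\le n$.
\begin{enumerate}
\item There is a constant $C_k$, depending only on $k$, such that
$$\max\{q^k,R(n,q,k)\}\le N(n,q,k)\le C_k\max\{q^k,R(n,q,k)\}.$$
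If $q$ is a prime power, $C_k$ may be replaced by $12^k$.
\item If $k$ is even and $q$ and $k$ are fixed, then
$$N(n,q,k)=\bigl(1+O(n^{-1/2})\bigr)R(n,q,k).$$
\end{enumerate}
\end{thm}

\subsection{The General Perspective}
Let $\Delta$ be a simplicial complex on the variables.  Kirkup \cite{Kir}
calls a table $\Delta$-independent if its margin on each face of $\Delta$ is
completely independent.  He studies these tables over an arbitrary field.
Those whose entries sum to $1$ have the form $A^I+A^0$, with $A^I$ completely
independent and the $\Delta$-margins of $A^0$ equal to zero.  Thus there is an
affine space of $\Delta$-independent tables over each $A^I$, and we are
looking for its sparsest point.

Suppose that the faces of $\Delta$ have at most $k$ vertices and $A^I$ is
uniform.  We give an explicit point of this space by a formula which involves
only the faces with at most $k/2$ vertices.  Theorem~\ref{introthm} comes from
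a version of that formula in which the variables are grouped into blocks.  The
same method handles variables with different numbers of values and variables
with nonuniform distributions.

Hedayat, Sloane and Stufken ask how far Rao's bound is from the truth when $q$
and $k$ are fixed and $n$ is large \cite[Research Problem 2.33]{HSS}.  Their
question concerns nonnegative tables, and we do not settle it, because our
tables have negative entries.  We answer the same question for signed tables.
In particular, any lower bound on the number of distinct rows of an orthogonal
array which improves Rao's order of magnitude must use nonnegativity.  For
even strength the same holds for any improvement of the leading constant.

\subsection{Overview}
Section~\ref{oasec} contains the definitions, the lower bounds and an account
of earlier work.  Section~\ref{covsec} restates the problem by means of the
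Fourier transform, and Section~\ref{walksec} proves the identity on which our
constructions rest.  The first part of Theorem~\ref{introthm} is proved in
Section~\ref{mainsec}, which also has the statistical applications.  The second
part is proved in Section~\ref{constsec}.  Section~\ref{othersec} treats
nonuniform margins, and Section~\ref{finalsec} gives an example and a conjecture.

The principal results are Theorems \ref{mainthm}, \ref{sharpthm} and
\ref{marginthm}.  The new idea is in Lemma~\ref{walklem} and
Proposition~\ref{expansion}.

\section{Orthogonal Arrays for Algebraists}\label{oasec}

\subsection{Tables and Their Margins}
Let $G_1,\dots,G_n$ be finite sets of sizes $a_1,\dots,a_n\ge2$, and let
$S=G_1\times\dots\times G_n$ be the set of \emph{cells}.  A \emph{table} is a
function $A\colon S\to\R$.  We write $|A|$ for the size of its support.  For
$\J\subset\{1,\dots,n\}$, the margin $A_\J$ is obtained by summing out the
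coordinates not in $\J$.  The margin $A_\emptyset$ is the sum of all the
entries.  We say that $A$ has strength $k$ if $A_\J$ is the uniform probability
distribution whenever $|\J|\le k$.  This makes sense even if $k>n$.  For a set
$H$ of cells, $U_H$ is the uniform probability distribution on $H$.
Throughout the paper,
$$s=\lfloor k/2\rfloor.$$

Let $\F_k$ be the span of the real functions on $S$ which depend on at most
$k$ coordinates, so that
$$\dim\F_k=\sum_{|\J|\le k}\ \prod_{j\in\J}(a_j-1).$$
Put $A(f)=\sum_xA(x)f(x)$.  Two tables $A$ and $B$ have the same margins on all
sets of at most $k$ variables if and only if $A(f)=B(f)$ for all $f\in\F_k$.

\subsection{Rao's Bound}
The usual proof of Rao's bound makes no use of the signs of the entries.  We
recall it in the generality that we need.

\begin{proposition}\label{rao}
Let $k\le n$.  Suppose that $A$ agrees on $\F_k$ with a table $B$ whose entries
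are all positive.  Then $|A|\ge\dim\F_s$.  If $a_j=q$ for all $j$, then
$|A|\ge\max\{q^k,R(n,q,k)\}$.
\end{proposition}
\begin{proof}
Suppose that $f\in\F_s$ vanishes on the support of $A$.  Since $f^2\in\F_k$, we
have $B(f^2)=A(f^2)=0$, so $f=0$.  Hence $|A|\ge\dim\F_s$, which is Rao's bound
when $k$ is even.  When $k$ is odd, we apply this argument to each of the $q$
slices obtained by fixing the first coordinate.  Finally, a margin of $A$ on
$k$ variables has $q^k$ nonzero entries.
\end{proof}

\subsection{Known Constructions and Our Example}
An orthogonal array of strength $k$ is a nonnegative integer table which is a
positive multiple of a table of strength $k$.  Its rows are the cells, listed
with multiplicity.  See \cite{HSS} for the general theory.

For a prime power $q\ge n$, polynomials of degree less than $k$ give an array
with $q^k$ rows \cite{Bush}.  For fixed $k$ and a fixed prime power $q$, the
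duals of extended BCH codes give $O(n^{\lceil(1-1/q)(k-1)\rceil})$ rows.  This
has the order of Rao's bound when $q=2$ \cite{ABI}, but not when $q\ge3$ and
$k$ is large.  For all parameters, Kuperberg, Lovett and Peled \cite{KLP} prove
the existence of arrays with $(Cqn/k)^{Ck}$ rows, where $C$ is an absolute
constant.  Harvey and Sahami \cite{HS} construct such arrays explicitly.

Signed orthogonal arrays appear in the existence theory of Ray-Chaudhuri and
Singhi \cite{RS}.  The closest earlier result on sparsity that we know is due to
Dillon \cite{Dil}.  He constructs signed cubature formulas of degree $k$ with
$O(n^s)$ nodes for measures on $\R^n$ which are invariant under permutations and
sign changes of the coordinates.  In our problem the nodes must lie in a given
finite grid, and every function of $k$ coordinates must be integrated correctly.
We show in Section~\ref{finalsec} that symmetric supports are then too large.

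For nonuniform binary variables, Karloff and Mansour \cite{KM} show that for
some choices of the one-way margins a $k$-wise independent distribution needs
$\sum_{i\le k}\binom ni$ cells.

Our running example will be $n=4$, $q=6$, $k=2$.  An orthogonal array with these
parameters and $36$ rows would solve Euler's problem of the $36$ officers, and so
does not exist.  We will write down a signed solution.

\section{The Fourier Change of Variables}\label{covsec}

\subsection{Heuristics}
Identify each $G_j$ with $\Z/q$.  A table has strength $k$ when its Fourier
transform is $1$ on the zero word and $0$ on every other word with at most $k$
nonzero letters.  The number of nonzero letters of a word is the transform of a
table with $O(n)$ cells.  A polynomial of degree $k$ in this number isolates the
zero word, and gives a table with $O(n^k)$ cells.

We use a smaller statistic.  Read the word from left to right, and count the
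times that its partial sums return to zero.  This count is also the transform of
a table with $O(n)$ cells.  Each return uses up at least two nonzero letters, so
the degree can be halved.

\subsection{The Transform and Its Cost}
Give each $G_j$ the structure of an abelian group, and fix a finite abelian
group $G$ with surjections $p_j\colon G\to G_j$.  We use two choices:
\begin{itemize}
\item $G_j=\Z/a_j$ and $G=\Z/L$, where $L$ is the least common multiple of the $a_j$;
\item $G_j=G=\FF_q$, when every $a_j$ is the same prime power $q$.
\end{itemize}
Let $\widehat G=\Hom(G,\Q/\Z)$.  By means of $p_j$, we regard $\widehat G_j$ as
a subgroup of $\widehat G$.  A \emph{word} is an element
$\chi=(\chi_1,\dots,\chi_n)$ of $\prod\widehat G_j$.  Its \emph{support} is
$\{j\mid\chi_j\ne0\}$, and its \emph{weight} $\wt\chi$ is the size of its
support.  The transform of a table $A$ is
$$\widehat A(\chi)=\sum_{x\in S}A(x)\exp\Bigl(2\pi\sqrt{-1}\sum_j\chi_j(x_j)\Bigr).$$
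The margin $A_\J$ determines, and is determined by, the values of $\widehat A$
on the words supported in $\J$.  Write $[P]$ for $1$ if the statement $P$ is
true and $0$ if it is false.  Then $A_\J$ is uniform if and only if
$\widehat A(\chi)=[\chi=0]$ for all such words.

Define $\cost(\widehat A)=|A|$.  Since a product of transforms is the transform
of a convolution,
$$\cost(\varphi+\psi)\le\cost(\varphi)+\cost(\psi),\qquad
\cost(\varphi\psi)\le\cost(\varphi)\cost(\psi).$$
A table on a subset of the variables will be regarded as a table on $S$ by
setting the other coordinates equal to $0$.  Its transform depends only on the
letters in that subset.

For a subgroup $H\subset S$, the transform of $U_H$ is the indicator function of
the annihilator of $H$.  Therefore $\widehat U_H\widehat U_{H'}=\widehat U_{H+H'}$.
Given $\J$, let $H_\J$ be the image of the map $G\to S$ whose $j$th coordinate is
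$p_j$ for $j\in\J$ and $0$ otherwise.  Then
\begin{equation}\label{diag}
\widehat U_{H_\J}(\chi)=\Bigl[\,\sum_{j\in\J}\chi_j=0\Bigr].
\end{equation}
The cost of this function is at most $|G|$, however large $\J$ is.

\section{In Search of a Sparse Table}\label{walksec}

\subsection{A Related Walk}
Partition the variables into blocks $B_1,\dots,B_m$, and let $\chi^b$ be the
restriction of a word $\chi$ to $B_b$.  Define elements of $\widehat G$ by
$$\tau_b=\sum_{j\in B_b}\chi_j,\qquad \sigma_0=0,\qquad
\sigma_b=\tau_1+\dots+\tau_b.$$
We think of $\sigma_0,\dots,\sigma_m$ as a walk in $\widehat G$.  Let
$$r_b=[\sigma_{b-1}\ne0][\sigma_b=0],\qquad z_b=[\tau_b=0][\chi^b\ne0].$$
Thus $r_b$ records a return to zero, and $z_b$ records a nonzero block at which
the walk stands still.  We have
\begin{equation}\label{return}
r_b=[\sigma_b=0]-[\sigma_{b-1}=0][\sigma_b=0].
\end{equation}
By \eqref{diag}, $r_b$ is the transform of $U_H-U_{H+H'}$, where $H$ and $H'$
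are quotients of $G$.  In particular, $\cost(r_b)\le|G|^2$.

\begin{lemma}\label{walklem}
For every word $\chi$,
\begin{equation}\label{product}
[\chi=0]=[\sigma_m=0]\prod_{b=1}^m(1-r_b-z_b)
\end{equation}
and
\begin{equation}\label{budget}
\wt\chi\ \ge\ [\sigma_m\ne0]+2\sum_br_b+\sum_{b\,:\,\tau_b=0}\wt\chi^b.
\end{equation}
\end{lemma}
\begin{proof}
The identity \eqref{product} is clear if $\chi=0$ or $\sigma_m\ne0$.  Suppose
that $\chi\ne0$ and $\sigma_m=0$.  If the walk ever leaves zero, then some $r_b$
is $1$.  If it does not, then every $\tau_b$ vanishes, so some $z_b$ is $1$.
Since $r_b$ and $z_b$ are never both $1$, the product vanishes in either case.

Call $b$ a departure if $\sigma_{b-1}=0$ and $\sigma_b\ne0$.  Departures and
returns alternate, starting with a departure, so together there are
$[\sigma_m\ne0]+2\sum r_b$ of them.  They occur in distinct blocks.  Each of
these blocks has $\tau_b\ne0$, and hence has weight at least $1$.  Adding the
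weights of the blocks with $\tau_b=0$ gives \eqref{budget}.
\end{proof}

\subsection{The Expansion}
Fix $k\ge1$.  For each block $b$ and each $1\le w\le k$, choose a table of
strength $w$ on the variables in $B_b$, and let $\varphi_{b,w}$ be its transform.
Thus
$$\varphi_{b,w}(\chi)=[\chi^b=0]\quad\text{whenever }\wt\chi^b\le w.$$
We always take $\varphi_{b,1}=[\tau_b=0]$, as we may by \eqref{diag}.  For
$2\le w\le k$, put
$$z_{b,w}=[\tau_b=0]\,(\varphi_{b,w-1}-\varphi_{b,w}).$$
Taking differences of successive formulas in this way is the device of Smolyak
\cite{Smo}.  The effect of the walk is that no difference with $w=1$ is needed.

A \emph{pattern} $P=(T,Z,w)$ consists of disjoint sets $T,Z\subset\{1,\dots,m\}$
and integers $2\le w_b\le k$ for $b\in Z$.  Its degree is
$$\deg P=2|T|+\sum_{b\in Z}w_b.$$
For a pattern of degree at most $k$, define
$$\Phi_P=\varepsilon_P\prod_{b\in T}r_b\prod_{b\in Z}z_{b,w_b},\qquad
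\varepsilon_P=\begin{cases}[\sigma_m=0]&\text{if }\deg P<k,\\
1&\text{if }\deg P=k.\end{cases}$$

\begin{proposition}\label{expansion}
If $\wt\chi\le k$, then
$$[\chi=0]=\sum_{\deg P\le k}(-1)^{|T|+|Z|}\,\Phi_P(\chi).$$
Hence there is a table of strength $k$ with at most
$\sum_{\deg P\le k}\cost(\Phi_P)$ nonzero entries.
\end{proposition}
\begin{proof}
Since $\wt\chi^b\le k$, we have
$$z_b=[\tau_b=0](\varphi_{b,1}-\varphi_{b,k})=\sum_{w=2}^kz_{b,w}.$$
Substituting this in \eqref{product} and expanding, we get
$$[\chi=0]=\sum_P(-1)^{|T|+|Z|}[\sigma_m=0]\prod_{b\in T}r_b\prod_{b\in Z}z_{b,w_b},$$
where the sum is over all patterns.

If $z_{b,w}(\chi)\ne0$, then $\tau_b=0$ and $\wt\chi^b\ge w$.  So whenever
$\prod_Tr_b\prod_Zz_{b,w_b}$ is nonzero at $\chi$, the inequality \eqref{budget}
gives
$$k\ge[\sigma_m\ne0]+\deg P.$$
Therefore the patterns of degree greater than $k$ contribute nothing.  For those
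of degree $k$, the factor $[\sigma_m=0]$ can be omitted.
\end{proof}

\subsection{Arbitrary Complexes and Our Example}
The simplest choice is to let each block be a single variable.

\begin{thm}\label{complexthm}
Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$ whose faces have at most
$k$ vertices, and let $L$ be the least common multiple of the $a_j$.  There is a
table $A$ such that $A_\J$ is uniform for all $\J\in\Delta$, the entries of
$L^kA$ are integers, and
$$|A|\le L^k\cdot\#\{T\in\Delta : |T|\le s\}.$$
In particular, $N(n,q,k)\le q^k\sum_{i\le s}\binom ni$.
\end{thm}
\begin{proof}
Take $G=\Z/L$, $B_j=\{j\}$ and $\varphi_{j,w}=[\chi_j=0]$ for all $w$.  Then every
$z_{j,w}$ is zero, so only the patterns with $Z=\emptyset$ and $|T|\le s$ remain.
If $r_j(\chi)\ne0$, then $\chi_j\ne0$.  Hence, when $\chi$ is supported in a face
of $\Delta$, only the terms with $T\in\Delta$ contribute to
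Proposition~\ref{expansion}.  Let $\widehat A$ be the sum of these terms.

By \eqref{diag} and \eqref{return}, each term is the transform of an integer
combination of uniform distributions on subgroups of a single group $H\subset S$.
This group is a quotient of $G^{2|T|+1}$ if $2|T|<k$, and of $G^{2|T|}$ if
$2|T|=k$.  In both cases its order divides $L^k$.
\end{proof}

When $k=2$, the formula is just $\widehat A=[\sigma_n=0]-\sum_jr_j$.  In our
example this gives
$$A=U_{(g,h,0,0)}+U_{(g,g,h,0)}+U_{(g,g,g,h)}-U_{(g,g,0,0)}-U_{(g,g,g,0)},$$
where $g$ and $h$ run over $\Z/6$.  For instance, the margin on the first and
third variables is
$$U_{(g,0)}+U_{(g,h)}+U_{(g,g)}-U_{(g,0)}-U_{(g,g)}=U_{(g,h)}.$$
Thus $36A$ is an integer table, and every entry of each of its two-way margins
is~$1$.

\section{Signed Arrays and Rao's Bound}\label{mainsec}

\subsection{Changing the Alphabet}
Theorem~\ref{complexthm} has the right dependence on $n$, but not on $q$.  We will
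correct this first for prime powers.  The next lemma lets us pass to other
alphabets.

\begin{lemma}\label{interp}
Let $\pi,\rho_1,\dots,\rho_l$ be probability vectors on $q$ symbols, and suppose
that each $Q\rho_i$ is integral, where $Q\ge2$ is an integer.  Suppose that there
are real numbers $\lambda_i$ such that $p(\pi)=\sum_i\lambda_ip(\rho_i)$ for every
polynomial $p$ of degree at most $k$.  Then there is a table $A$ with
$|A|\le l\,N(n,Q,k)$ and $A_\J=\pi^{\otimes\J}$ whenever $|\J|\le k$.
\end{lemma}
\begin{proof}
Choose a map from $Q$ symbols to $q$ symbols which carries the uniform
distribution to $\rho_i$.  Apply it in every coordinate to push forward a sparsest
table of strength $k$.  This gives a table $A_i$ with $|A_i|\le N(n,Q,k)$ and
margins $\rho_i^{\otimes\J}$ for $|\J|\le k$.  The entries of $\rho^{\otimes\J}$
are polynomials of degree at most $k$ in $\rho$, so we may take
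$A=\sum\lambda_iA_i$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{mainthm}
For all $q\ge2$ and $2\le k\le n$,
$$1\le\frac{N(n,q,k)}{\max\{q^k,R(n,q,k)\}}\le
\begin{cases}12^k&\text{if $q$ is a prime power,}\\
(k+1)(24k)^k&\text{in general.}\end{cases}$$
\end{thm}
\begin{proof}
The lower bound is Proposition~\ref{rao}.  Put
$$M(q)=\max\{q^k,\ q^{k-s}(n/s)^s\}.$$
Since $q-1\ge q/2$ and $\binom ns\ge\binom{n-1}s\ge(n/2s)^s$, we have
\begin{equation}\label{compare}
M(q)\le4^s\max\{q^k,R(n,q,k)\}.
\end{equation}

First let $q$ be a prime power, and take $G=G_j=\FF_q$.  Divide the variables into
$m=\lceil n/q\rceil$ blocks of size at most $q$.  Label the variables within each
block by distinct elements of $\FF_q$.  Let $C_{b,w}\subset\FF_q^{B_b}$ be the
space of evaluations at these labels of the polynomials of degree less than $w$.
This space projects onto any $w$ or fewer coordinates, so its uniform distribution
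has strength $w$.  Let $\varphi_{b,w}$ be the transform of that distribution.

The spaces $C_{b,w}$ increase with $w$, and $C_{b,1}$ consists of the constants.
Hence $\varphi_{b,1}=[\tau_b=0]$, and $z_{b,w}=\varphi_{b,w-1}-\varphi_{b,w}$ is
the transform of a table supported on $C_{b,w}$.  Thus $\cost(z_{b,w})\le q^w$.
We also have $\cost(r_b)\le q^2$, and $[\sigma_m=0]$ has cost $q$.  By the
definition of $\varepsilon_P$, it follows that
$$\cost(\Phi_P)\le q^k\quad\text{whenever }\deg P\le k.$$

Next we count patterns.  Let $d=|T|+|Z|$, so that $d\le s$.  There are $\binom md$
choices for $T\cup Z$, and $2^d$ ways to divide it into $T$ and $Z$.  There are
$\binom{k-d}d$ sequences of $d$ integers, each at least $2$, with sum at most $k$.
The numbers $c_k=\sum_d2^d\binom{k-d}d$ satisfy $c_0=c_1=1$ and
$c_k=c_{k-1}+2c_{k-2}$, so $c_k\le2^k$.  Moreover, $m+s\le n/q+2s$, so
$$\binom md\le\binom{m+s}s\le\Bigl(\frac{e(m+s)}s\Bigr)^s
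\le(3e)^s\max\Bigl\{1,\frac n{qs}\Bigr\}^s.$$
Proposition~\ref{expansion} now gives
\begin{equation}\label{pp}
N(n,q,k)\le2^k(3e)^sM(q).
\end{equation}
Since $2^k(12e)^s\le12^k$, the result for prime powers follows from \eqref{compare}.

For general $q$, let $Q$ be a power of $2$ with $qk\le Q<2qk$.  Consider the line
$$\rho(t)=\Bigl(\frac tQ,\dots,\frac tQ,\ 1-\frac{(q-1)t}Q\Bigr).$$
The points $\rho(0),\dots,\rho(k)$ are probability vectors with denominator $Q$,
and $\rho(Q/q)$ is uniform.  By Lagrange interpolation in $t$, Lemma~\ref{interp}
applies and gives
$$N(n,q,k)\le(k+1)N(n,Q,k).$$
We finish by applying \eqref{pp} to $Q$, then the inequality $M(Q)\le(2k)^kM(q)$,
and then \eqref{compare}.
\end{proof}

\subsection{Two Applications to Statistics}
The functions in $\F_k$ are the responses with no interactions among more than $k$
factors.  We first ask how many runs are needed to find the grand mean of such a
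response.

\begin{corollary}\label{query}
Let $a_j=q$ for all $j$.  The least worst-case number of evaluations with which a
deterministic procedure, adaptive or not, can find the mean of an unknown
$f\in\F_k$ is $N(n,q,k)$.  It therefore satisfies the estimates of
Theorem~\ref{introthm}.
\end{corollary}
\begin{proof}
If $A$ has strength $k$, then the mean is $A(f)$.  Conversely, let $\Omega$ be the
set of cells which a correct procedure examines when $f=0$.  Every $f\in\F_k$
which vanishes on $\Omega$ must have mean zero.  Hence the mean is a linear
combination of the evaluations at $\Omega$, and the coefficients form a table of
strength $k$.
\end{proof}

The second application concerns ordinary tables of counts.  The log-linear model
with all $k$-way interactions consists of the positive distributions whose
logarithms lie in $\F_k$.  By a theorem of Haberman \cite[Chapter 2]{Hab}, the
maximum likelihood estimate for a table of counts exists if and only if that table
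agrees on $\F_k$ with a strictly positive real table.  See also \cite{FR}.  For
binary variables, the samples with this property are studied in \cite{BBS,SS}.

\begin{corollary}\label{mle}
Let $a_j=q$ for all $j$, and let $2\le k\le n$.  The least size of a sample for
which the maximum likelihood estimate exists lies between $\max\{q^k,R(n,q,k)\}$
and $N(n,q,k)$.  It therefore satisfies the estimates of Theorem~\ref{introthm}.
\end{corollary}
\begin{proof}
The lower bound is Proposition~\ref{rao}.  Let $A$ have strength $k$, and let $u$
be the table with one observation in each cell of the support of $A$.  For small
$\epsilon>0$, the table $u-\epsilon A+\epsilon U_S$ is strictly positive and agrees
with $u$ on $\F_k$.
\end{proof}

\section{The Leading Constant}\label{constsec}

To find the leading constant for even $k$, we use blocks of size about $\sqrt n$.
Almost all of the cost then comes from the tables of strength two on the blocks,
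so we treat strength two first.

\subsection{A Technical Result}
Let $e_0,\dots,e_{q-1}$ be the standard basis of $\R^q$.  Let $V\subset\R^q$ be the
space of functions on $\{0,\dots,q-1\}$ with sum zero, with the standard inner
product.  We will construct an orthogonal basis of a power of $V$ in which every
component has the form $e_x-e_y$.  The method is to plug commuting matrices into
an array, as in Williamson's construction of Hadamard matrices \cite{Wil}.  Our
array comes from the Koszul complex.

\begin{lemma}\label{koszul}
Let $h=2^q$.  There are vectors $x^r,y^r\in\{0,\dots,q-1\}^h$, for
$1\le r\le(q-1)h$, such that for all $f,g\in V$ and all $1\le i,j\le h$,
$$\sum_r\bigl(f(x^r_i)-f(y^r_i)\bigr)\bigl(g(x^r_j)-g(y^r_j)\bigr)
=2q\,[i=j]\,\langle f,g\rangle.$$
\end{lemma}
\begin{proof}
Let $I$, $J$ and $W$ be the identity matrix, the matrix of ones and the cyclic
shift, all of size $q-1$.  Let $C$ be the positive square root of $I+J$.  It is a
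linear combination of $I$ and $J$, and it fixes every vector with sum zero.

Let $v_1,\dots,v_{q-1}$ be the standard basis of $\R^{q-1}$.  The vectors $e_x-e_0$,
for $1\le x\le q-1$, form a basis of $V$ with Gram matrix $I+J$.  So there is an
isometry $\theta\colon V\to\R^{q-1}$ with $\theta(e_x-e_0)=Cv_x$.  It satisfies
$\theta(e_x-e_y)=v_x-v_y$ for $x,y\ne0$.

Let $M_1,\dots,M_q$ be the matrices
$$C,\quad C,\quad I-W,\quad I-W^2,\quad\dots,\quad I-W^{q-2}.$$
Every column of $\pm M_i$ or $\pm M_i^{\top}$ has the form $\theta(e_x-e_y)$.  These
matrices and their transposes are circulant, so they all commute.  Since
$\sum_{c=0}^{q-2}W^c=J$,
$$\sum_iM_iM_i^{\top}=2(I+J)+\sum_{c=0}^{q-2}(2I-W^c-W^{-c})=2qI.$$

Consider the exterior algebra on $q$ generators, which has dimension $h$.  Let
$E_i$ be the matrix of multiplication by the $i$th generator in the monomial basis.
Then
$$E_iE_j+E_jE_i=0,\qquad E_iE_j^{\top}+E_j^{\top}E_i=[i=j]\,I_h.$$
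Put $\partial=\sum_iE_i\otimes M_i$ and $D=\partial+\partial^{\top}$.  The relations
above give $\partial^2=0$ and
$$DD^{\top}=\partial\partial^{\top}+\partial^{\top}\partial
=I_h\otimes\sum_iM_iM_i^{\top}=2q\,I_h\otimes I.$$

Regard $D$ as an $h\times h$ array of blocks.  Each block is $0$, $\pm M_i$ or
$\pm M_i^{\top}$.  Therefore the $r$th column of $D$ has the form
$(\theta(e_{x^r_i}-e_{y^r_i}))_{1\le i\le h}$, where we take $x_i^r=y_i^r$ for a
zero component.  The lemma follows by evaluating the $(i,j)$ block of $DD^{\top}$
on $\theta(f)$ and $\theta(g)$.
\end{proof}

\subsection{The Case of Strength Two}

\begin{proposition}\label{two}
For every fixed $q\ge2$, we have $N(n,q,2)\le(q-1)n+O(1)$.
\end{proposition}
\begin{proof}
Passing to a margin preserves strength and does not enlarge the support.  So we
may assume that $n=ht$, with $h$ as in Lemma~\ref{koszul}.  Write a cell as a
sequence of $t$ segments of length $h$.  Let $A_0$ be the uniform distribution on
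the $q^h$ cells whose segments are all equal.

Let $X^r=(x^r,\dots,x^r)$ and $Y^r=(y^r,\dots,y^r)$.  Let $Y^{r,l}$ be obtained
from $Y^r$ by changing the $l$th segment to $x^r$.  Writing $\delta$ for a point
mass, define
$$\nu_r=\sum_{l=1}^t(\delta_{Y^{r,l}}-\delta_{Y^r})-(\delta_{X^r}-\delta_{Y^r}),
\qquad A=A_0+\frac1{2q^2}\sum_r\nu_r.$$
Then $|A|\le(q-1)n+q^h$.

Each $\nu_r$ kills every function of a single segment, and $A_0$ is uniform on each
segment.  It remains to show that $A(F)=0$ when $F$ is the product of $f\in V$,
evaluated at position $i$ of one segment, and $g\in V$, evaluated at position $j$
of a different segment.  We have $A_0(F)=[i=j]\langle f,g\rangle/q$.  Only two
terms of the sum over $l$ contribute to $\nu_r(F)$, so
\begin{align*}
\nu_r(F)&=f(x^r_i)g(y^r_j)+f(y^r_i)g(x^r_j)-f(y^r_i)g(y^r_j)-f(x^r_i)g(x^r_j)\\
&=-\bigl(f(x^r_i)-f(y^r_i)\bigr)\bigl(g(x^r_j)-g(y^r_j)\bigr).
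\end{align*}
By Lemma~\ref{koszul}, $\sum_r\nu_r(F)=-2q[i=j]\langle f,g\rangle$.  Hence $A(F)=0$.
\end{proof}

\subsection{The Case of Even Strength}
We can now prove the second part of Theorem~\ref{introthm}.  We allow the variables
to take different numbers of values.

\begin{thm}\label{sharpthm}
Fix $q\ge2$ and $k=2s\ge2$, and suppose that $2\le a_j\le q$ for all $j$.  The least
number of nonzero entries in an $a_1\times\dots\times a_n$ table of strength $k$ is
$$\frac1{s!}\Bigl(\sum_{j=1}^n(a_j-1)\Bigr)^s+O(n^{s-1/2}),$$
where the implied constant depends only on $q$ and $k$.
\end{thm}
\begin{proof}
Let $\alpha=\sum(a_j-1)$, so that $n\le\alpha\le qn$.  The lower bound follows from
Proposition~\ref{rao}, because $\dim\F_s=\alpha^s/s!+O(n^{s-1})$.

Take $G=\Z/L$, whose order is bounded in terms of $q$.  Divide the variables into
$m=O(\sqrt n)$ blocks of size $O(\sqrt n)$, in such a way that $a_j$ is constant on
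each block.  Choose $\varphi_{b,2}$ by Proposition~\ref{two}, and choose
$\varphi_{b,w}$ for $w\ge3$ by Theorem~\ref{complexthm}.  Then
$$\cost(z_{b,w})=O\bigl(n^{\lfloor w/2\rfloor/2}\bigr).$$

For a pattern $P$ of degree at most $k$, put
$$d=|T|+|Z|,\qquad d'=\sum_{b\in Z}\lfloor w_b/2\rfloor.$$
Then $d\le s$ and $d'\le s-|T|$.  There are $O(n^{d/2})$ patterns with given $d$ and
$d'$, and each has $\cost(\Phi_P)=O(n^{d'/2})$.  So the patterns with $d+d'<2s$ have
total cost $O(n^{s-1/2})$.

The remaining patterns have $T=\emptyset$, $|Z|=s$ and $w_b=2$ for all $b\in Z$.
For these, $\Phi_P=\prod_{b\in Z}z_{b,2}$.  Put
$$z'_b=\varphi_{b,1}-\varphi_{b,2}.$$
Both $z_{b,2}$ and $z'_b$ vanish when $\wt\chi^b\le1$, and both equal $[\tau_b=0]$
when $\wt\chi^b=2$.  If $\wt\chi\le2s$ and all $s$ blocks of $Z$ have weight at
least $2$, then they all have weight exactly $2$.  It follows that
$\Phi_P=\prod_{b\in Z}z'_b$ on the words of weight at most $k$.  We may therefore
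make this replacement in Proposition~\ref{expansion}.

By Proposition~\ref{two},
$$\cost(z'_b)\le\sum_{j\in B_b}(a_j-1)+O(1).$$
So the new terms have total cost at most
$$\frac1{s!}\Bigl(\sum_b\cost(z'_b)\Bigr)^s
\le\frac{(\alpha+O(\sqrt n))^s}{s!}=\frac{\alpha^s}{s!}+O(n^{s-1/2}).\qedhere$$
\end{proof}

\section{The Other Margins}\label{othersec}

We now let $A^I=\pi_1\otimes\dots\otimes\pi_n$ be any product of probability vectors
on $q$ symbols.  Let $N(A^I,k)$ be the least value of $|A|$ among the tables which
agree with $A^I$ on $\F_k$.  In this section, implied constants depend only on $q$
and $k$.

\subsection{The Case in Which the Margins Are Equal}

\begin{lemma}\label{iid}
For every probability vector $\pi$ and every $k\ge1$, we have
$N(\pi^{\otimes n},k)=O(n^s)$.
\end{lemma}
\begin{proof}
Consider the probability vectors $\rho=(c_1/k,\dots,c_q/k)$ with integer $c_i$.  The
polynomial $\prod_i\binom{kt_i}{c_i}$ in $t_1,\dots,t_q$ has degree $k$.  It is $1$
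at $\rho$ and $0$ at the other such vectors.  The number of these vectors is
$\binom{k+q-1}k$, which is the dimension of the space of polynomials of degree at
most $k$ on the hyperplane $\sum t_i=1$.  So every such polynomial is determined by
its values at these vectors.  We now apply Lemma~\ref{interp} with $Q=2k$, together
with Theorem~\ref{complexthm}.
\end{proof}

\subsection{The General Case}
Suppose that there are exactly $m$ distinct vectors among $\pi_1,\dots,\pi_n$.  We
call them \emph{generic} if the $m(q-1)$ numbers obtained by deleting the last
coordinate of each are algebraically independent over $\Q$.

\begin{thm}\label{marginthm}
Let $2\le k\le n$.  Then
$$N(A^I,k)=O(m^k+m^{k-2s}n^s).$$
If the $m$ vectors are generic, this bound is sharp up to a constant factor.
\end{thm}

For even $k$, then, the order of Rao's bound persists until there are about
$\sqrt n$ different margins.  At $m=n$ we reach the order $n^k$ found in \cite{KM}.

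\begin{proof}
Let the blocks $B_1,\dots,B_m$ be the classes of variables with equal margins, and
let $n_b=|B_b|$.  For $1\le w\le k$, Lemma~\ref{iid} gives a table on $B_b$ with
$O(n_b^{\lfloor w/2\rfloor})$ nonzero entries whose margins on at most $w$ variables
are those of $A^I$.  Let $\psi_{b,w}$ be its transform, and let $\psi_{b,0}=1$.  On
the words of weight at most $k$,
$$\widehat{A^I}=\prod_b\psi_{b,k}
=\prod_b\Bigl(1+\sum_{w=1}^k(\psi_{b,w}-\psi_{b,w-1})\Bigr).$$
The difference $\psi_{b,w}-\psi_{b,w-1}$ vanishes unless $\wt\chi^b\ge w$.  So we may
expand the product and discard the terms in which the indices $w$ add up to more
than $k$.

Summed over $b$, the cost of this difference is $O(m)$ if $w=1$, and is
$O(n^{\lfloor w/2\rfloor})$ if $w\ge2$.  Hence the total cost is bounded by a sum of
$O(1)$ quantities of the form $O(m^jn^i)$, with $j+2i\le k$.  Each of these is
$O(m^{k-2i}n^i)$.  On the range $0\le i\le s$, this is largest at $i=0$ or $i=s$,
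which proves the upper bound.

Now suppose that the margins are generic.  Let $A$ agree with $A^I$ on $\F_k$, and
let $\Omega$ be its support.  The space of functions in $\F_k$ which vanish on
$\Omega$ has a basis of functions with rational values.  For each basis element $f$,
the number $A^I(f)=A(f)=0$ is the value of a polynomial with rational coefficients at
$m(q-1)$ algebraically independent numbers.  That polynomial is therefore zero.  We
conclude:
\begin{quote}
$(*)$\quad If $f\in\F_k$ vanishes on $\Omega$, then $f$ has mean zero under every
product distribution whose one-way margins are equal within each block.
\end{quote}

Choose a representative $j_b$ from each block.  Suppose that $f\in\F_k$ depends only
on the representatives and vanishes on $\Omega$.  Applying $(*)$ to point masses shows
that $f=0$.  Therefore
$$|\Omega|\ge\sum_{i\le k}\binom mi\ge(m/k)^k.$$
If $m>n/2$, then $m^{k-2s}n^s\le2^sm^k$ and we are done.  So assume that $m\le n/2$.

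Suppose that $k$ is even.  If $f\in\F_s$ vanishes on $\Omega$, then applying $(*)$ to
$f^2$ and the uniform distribution shows that $f=0$.  Hence $|\Omega|\ge\binom ns$.

Finally, suppose that $k$ is odd.  Fix a function $u$ on the $q$ symbols with mean $0$
and mean square $1$ under the uniform distribution.  Consider the functions
$$f=\sum_{b=1}^mu(x_{j_b})\,g_b,$$
where each $g_b\in\F_s$ does not depend on the representatives.  Suppose that $f$
vanishes on $\Omega$, and fix $b$.  Give the variables in $B_b$ the distribution
$(1+tu)/q$, for a small $t>0$, and make the other variables uniform.  The function
$fg_b$ lies in $\F_k$, and its mean is $t$ times the mean of $g_b^2$.  By $(*)$,
$g_b=0$.  Thus the map $(g_1,\dots,g_m)\mapsto f|_\Omega$ is injective, and
$$|\Omega|\ge m\binom{n-m}s\ge m\,(n/2s)^s.\qedhere$$
\end{proof}

\section{An Example, a Conjecture, and Notes on Computation}\label{finalsec}

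\subsection{An Example in Which Symmetry Must Be Broken}
The condition of having strength $k$ is symmetric in the variables, but our
construction depends on putting them in order.  Some such choice is unavoidable.

Suppose that $a_j=q$ for all $j$, that $A$ has strength $k$, and that the support of
$A$ is invariant under all permutations of the variables.  Take a string of $k$
symbols in which no symbol occurs more than $\lceil k/q\rceil$ times.  Some cell in
the support begins with this string.  Let $t$ be the number of coordinates of that
cell which differ from its most frequent symbol.  Then
$$k-\lceil k/q\rceil\le t\le n-n/q,$$
and the orbit of the cell has at least $\binom nt$ elements.  So for large $n$,
$$|A|\ge\binom n{k-\lceil k/q\rceil}.$$
For example, when $q=3$ and $k=6$, a symmetric support has at least $\binom n4$ cells,
whereas $N(n,3,6)\sim\frac43n^3$.

\subsection{A Conjecture}
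For odd $k$ we have found the order of $N(n,q,k)$, but not its leading constant.  We
expect that at odd strength nonnegativity changes even the order of magnitude.

\begin{conjecture}
Fix $q\ge3$.  If $A_n$ is a nonnegative table of strength $3$ on $n$ variables with
$q$ values each, then $|A_n|/n\to\infty$.
\end{conjecture}

This holds when $A_n$ is uniform on a subspace of $\FF_3^n$.  If the subspace has
dimension $r$, then the coordinates are $n$ linear forms on it, no three of which sum
to zero.  Meshulam's theorem \cite{Mes} bounds the size of such a set by $O(3^r/r)$.
By Theorem~\ref{complexthm}, the corresponding statement for signed tables is false.

\subsection{Notes on Computation}
All of the tables in this paper are given by explicit formulas, and no step of the
proofs relies on a computer.  The table of Theorem~\ref{complexthm} is especially
simple.  When the $a_j$ are equal, each cell in its support, read as a sequence of
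$n$ symbols, changes value at most $k$ times.  For fixed $q$ and $k$ the table can
therefore be listed, by the positions and values of these changes, in $O(n^s)$
arithmetic operations.

\end{document}
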